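\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cycs}{\operatorname{Cycs}}
\newcommand{\ff}[2]{#1^{\underline{#2}}}

\title{Costs and packings of arborescences\\ in balanced digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a balanced digraph. Grinberg and Liber proved that the number of
$k$-sets of arcs that have a prescribed set of cycles and lead every vertex to
$s$ is the same for all vertices $s$. We show that this is the case $m=0$ of a
more general equality. Distribute $n$ units of cost over the arcs, prescribing
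which cycles are to cost nothing. Then the number of distributions for which a
cheapest spanning arborescence rooted at $s$ costs $m$ is the same for all $s$.
If the costs of all cycles are prescribed, the equality holds in every strongly
connected digraph, balanced or not, and it is explained by an explicit
decomposition into symmetric chains. The same method shows that the number of
$r$-tuples of arc-disjoint spanning arborescences of a balanced digraph is
independent of their common root. We also express this number through the
circuit partition polynomial, which extends the BEST theorem and answers a
question of Panzer and Yeats.
\end{abstract}

\section{The theorems}\label{sec.thms}

A \emph{digraph} $D$ has a finite nonempty vertex set $V$ and a finite arc set
$A$; loops and parallel arcs are permitted. We write $a:u\to v$ for an arc $a$
with source $u$ and target $v$. We call $D$ \emph{balanced} if
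$\deg^+v=\deg^-v$ for all $v\in V$. Paths and cycles are directed, and a cycle
is identified with its set of arcs. For $B\subseteq A$, the set of cycles
contained in $B$ is written $\Cycs B$. We put $\N=\{0,1,2,\ldots\}$.

Following \cite{GL}, we call $B\subseteq A$ an \emph{$s$-preconvergence} if
every vertex has a path to $s$ using only arcs of $B$. For $k\in\N$ and
$Z\subseteq\Cycs A$, let $\gamma_{k,Z}(s)$ count the $s$-preconvergences $B$
with $|B|=k$ and $\Cycs B=Z$. Our starting point is the main theorem of
Grinberg and Liber.

\begin{theorem}[\cite{GL}]\label{thm.GL}
If $D$ is balanced, then $\gamma_{k,Z}(s)=\gamma_{k,Z}(t)$ for all $s,t\in V$.
\end{theorem}

A balanced digraph that is not strongly connected is not even weakly
connected, so it has no preconvergences. We therefore \textbf{fix a strongly
connected digraph} $D$ for the rest of this paper. It is assumed to be
balanced only where we say so.

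Let $R\subseteq V$ be nonempty. An \emph{$R$-forest} is a set $F\subseteq A$
without cycles that has exactly one arc with source $v$ for each $v\notin R$,
and no arc with source in $R$. By following the arcs of $F$, each vertex is
\emph{led} to exactly one element of $R$. The $\{s\}$-forests are called
\emph{$s$-arborescences}. Since $D$ is strongly connected, $R$-forests exist.

A \emph{cost function} is an element $w\in\N^A$. The \emph{cost} of a set
$B\subseteq A$ is $w(B)=\sum_{a\in B}w_a$. We put
\[
m_R(w)=\min\{w(F)\mid F\text{ is an $R$-forest}\}
\qquad\text{and}\qquad m_s(w)=m_{\{s\}}(w).
\]
Thus $m_s(w)$ is the least that one must pay for an $s$-preconvergence. It is
$0$ exactly when the set $w^{-1}(0)$ of free arcs is already an
$s$-preconvergence.

For $n,m\in\N$ and $Z\subseteq\Cycs A$, let $\alpha_{n,m,Z}(s)$ be the number
of cost functions $w$ with
\[
w(A)=n,\qquad m_s(w)=m,\qquad \Cycs\bigl(w^{-1}(0)\bigr)=Z.
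\]
Theorem \ref{thm.GL} is equivalent to the case $m=0$ of our first result (see
Section \ref{sec.partic}).

\begin{theorem}\label{thm.cost}
If $D$ is balanced, then $\alpha_{n,m,Z}(s)=\alpha_{n,m,Z}(t)$ for all
$n,m,Z$ and all $s,t\in V$.
\end{theorem}

\begin{example}\label{exa.main}
Let $V=\{1,2,3\}$ and $A=\{12,\,12',\,21,\,21',\,13,\,31,\,23,\,32\}$, where
$uv$ and $uv'$ denote arcs from $u$ to $v$. Abbreviate
$x=\min(w_{12},w_{12'})$ and $y=\min(w_{21},w_{21'})$. Then
\begin{align*}
m_1(w)&=\min(y+w_{31},\ y+w_{32},\ w_{23}+w_{31}),\\
m_3(w)&=\min(y+w_{13},\ x+w_{23},\ w_{13}+w_{23}).
\end{align*}
These functions involve five and six arcs, respectively, so no relabelling of
the arcs turns one into the other. Nevertheless, on the $792$ cost functions
with $w(A)=5$, each of them takes the values $0,1,2$ exactly $616,166,10$
times.
\end{example}

We can prescribe much more than the set of cycles of cost $0$, and if we do,
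then balancedness is no longer needed. For a map $z:\Cycs A\to\N$, let
\[
W_z=\{w\in\N^A\mid w(C)=z(C)\text{ for every cycle }C\}.
\]
This set is finite, because every arc lies on a cycle.

\begin{theorem}\label{thm.profile}
For every strongly connected digraph $D$, every $z:\Cycs A\to\N$ and every
$m\in\N$, the number of $w\in W_z$ with $m_s(w)=m$ is the same for all
$s\in V$.
\end{theorem}

Behind this lies the following structural result, which is our main theorem.

\begin{theorem}\label{thm.chain}
Let $D$ be strongly connected, and let $s\neq t$ be two vertices. Then $\N^A$
can be partitioned into finite sequences $(w^0,w^1,\ldots,w^\ell)$ with
$\ell\geq0$, called \emph{chains}, that have the following properties.
\begin{enumerate}
\item[\textbf{(a)}] The cost of each cycle is constant along each chain.
\item[\textbf{(b)}] For each $R\supseteq\{s,t\}$, the number $m_R$ is constant
along each chain.
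\item[\textbf{(c)}] If $\mu$ is the value of $m_{\{s,t\}}$ on the chain, then
\[
m_s(w^i)=\mu+\ell-i\quad\text{and}\quad m_t(w^i)=\mu+i
\qquad\text{for }0\leq i\leq\ell .
\]
\item[\textbf{(d)}] Let $i<\ell$, and let $P$ be the set of vertices that are
led to $s$ by at least one $\{s,t\}$-forest of minimum $w^i$-cost. Then
$w^{i+1}$ arises from $w^i$ by adding $1$ on all arcs from $P$ to
$V\setminus P$ and subtracting $1$ on all arcs from $V\setminus P$ to $P$.
\end{enumerate}
In particular, reversing every chain is an involution of $\N^A$ that
interchanges $m_s$ and $m_t$ and preserves everything listed in \textbf{(a)}
and \textbf{(b)}.
\end{theorem}

\begin{example}
Here is a chain with $\mu=1$ for the digraph of Example \ref{exa.main}, with
$s=1$ and $t=3$:
\[
\begin{array}{c|cccccccc|c|cc}
 &12&12'&21&21'&13&31&23&32&P&m_1&m_3\\ \hline
w^0&0&1&2&3&0&3&1&2&\{1\}&4&1\\
w^1&1&2&1&2&1&2&1&2&\{1,2\}&3&2\\
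w^2&1&2&1&2&2&1&2&1&\{1,2\}&2&3\\
w^3&1&2&1&2&3&0&3&0& &1&4
\end{array}
\]
\end{example}

The transformation that produces these chains has an infinitesimal version,
which leads to an equality of a different kind. Let $N_r(s)$ be the number of
$r$-tuples of pairwise disjoint $s$-arborescences. More generally, for fixed
$s\neq t$, let $N_{i,j,l}$ be the number of tuples of $i+j+l$ pairwise disjoint
sets, of which the first $i$ are $s$-arborescences, the next $j$ are
$t$-arborescences, and the last $l$ are $\{s,t\}$-forests.

\begin{theorem}\label{thm.pack}
If $D$ is balanced, then $N_r(s)=N_r(t)$ for all $r\in\N$ and $s,t\in V$. More
generally, for $s\neq t$ and $i,j,l\in\N$ we have $N_{i,j,l}=N_{j,i,l}$ and
\begin{equation}\label{eq.rec}
N_{i+1,j,l}-N_{i,j+1,l}=(j-i)\,N_{i,j,l+1}.
\end{equation}
Hence each sequence $N_{0,r,l},N_{1,r-1,l},\ldots,N_{r,0,l}$ is symmetric and
unimodal.
\end{theorem}

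The common value $N_r(s)$ has a description that mentions no root. A
\emph{transition system} of $B\subseteq A$ is a permutation $\pi$ of $B$ such
that the source of $\pi(a)$ is the target of $a$ for all $a\in B$. The
\emph{circuit partition polynomial} of $B$ is
$J_B(x)=\sum_\pi x^{o(\pi)}$, where $\pi$ runs over the transition systems of
$B$ and $o(\pi)$ is the number of orbits of $\pi$.

\begin{theorem}\label{thm.best}
Let $D$ be balanced, and let $r\geq1$ be such that $\deg^+v\geq r$ for all
$v\in V$. Then, for each $s\in V$, the derivative of $J_A$ satisfies
\[
J_A'(1-r)=(-1)^{r-1}\,(r-1)!\;N_r(s)\prod_{v\in V}(\deg^+v-r)!\,.
\]
\end{theorem}

The condition on the degrees loses nothing: if it fails and $|V|\geq2$, then
$N_r(s)=0$ for all $s$.

\begin{example}
In Example \ref{exa.main}, with $s=1$ and $t=3$, we have $N_{2,0,0}=8$,
$N_{1,1,0}=18$, $N_{0,2,0}=8$ and $N_{0,1,1}=10$, in agreement with
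\eqref{eq.rec}. Moreover, $J_A(x)=2x(x+1)(x+2)(x+5)$, so that $J_A'(-1)=-8$.
\end{example}

\section{Particular cases}\label{sec.partic}

We first show how the statements about costs descend from one another.

\begin{proof}[Proof of Theorem \ref{thm.profile} using Theorem \ref{thm.chain}]
Let $s\neq t$. Reversing the chains maps $W_z$ to itself and interchanges
$m_s$ with $m_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.cost} using Theorem \ref{thm.profile}]
The arc set of a balanced digraph is a disjoint union of cycles. So the costs
of the cycles determine $w(A)$. They also determine $\Cycs(w^{-1}(0))$, which
is the set of cycles of cost $0$. Hence the cost functions with given $n$ and
$Z$ form a disjoint union of sets $W_z$. Apply Theorem \ref{thm.profile} to
each of these.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.GL} using Theorem \ref{thm.cost}]
Sort the cost functions with $m_s(w)=0$ by the $s$-preconvergence
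$B=w^{-1}(0)$. The arcs outside $B$ have arbitrary positive costs, so
\begin{equation}\label{eq.gf}
\sum_{n\in\N}\alpha_{n,0,Z}(s)\,x^n
=\sum_{k=0}^{|A|}\gamma_{k,Z}(s)\left(\frac{x}{1-x}\right)^{|A|-k}.
\end{equation}
The powers of $x/(1-x)$ are linearly independent. Thus the numbers
$\alpha_{n,0,Z}(s)$ and the numbers $\gamma_{k,Z}(s)$ determine each other.
\end{proof}

Here is how our results relate to earlier work. The earlier statements on
independence of the root that we know of in these directions concern either
$m=0$ or $r=1$.

\begin{enumerate}
\item \emph{The case $m=0$.} As we just saw, this is the theorem of \cite{GL}.
It contains the results on acyclic orientations and on maximum acyclic
subdigraphs that are surveyed there. After summation over $Z$, it says (up to
the direction of the arcs) that the greedoid polynomial of an Eulerian digraph
is independent of the root. This is due to Perrot and Pham \cite{PP} and Chan
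\cite{Chan}, and T\'othm\'er\'esz \cite{Tot} gave a geometric proof.

The idea of comparing two roots across the boundary of the set of vertices
that can reach $s$ comes from \cite{GL}. The set $P$ in Theorem
\ref{thm.chain} \textbf{(d)} is a version of this set for arbitrary costs. The
case $m=0$ involves only the two ends of the chains with $\mu=0$.

\item \emph{Random costs.} Let $\phi\in\R_{>0}^A$ be a circulation, that is,
let its inflow equal its outflow at each vertex. Every strongly connected
digraph has one, and if $D$ is balanced we may take $\phi$ constant. Choose
the costs independently, with $\Pr(w_a=j)$ proportional to $e^{-j\phi_a}$. As
$\phi$ is a linear combination of cycles, the probability of $w$ is constant
on each $W_z$. By Theorem \ref{thm.chain}, \emph{the pairs $(m_s,m_t)$ and
$(m_t,m_s)$ have the same distribution}. Moreover, conditionally on
$m_{\{s,t\}}=\mu$ and $m_s+m_t=2\mu+\ell$, the number $m_s$ is uniform on
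$\{\mu,\ldots,\mu+\ell\}$.

The symmetry persists for independent exponential costs $X_a$ of rates
$\phi_a$. Indeed, the costs $\lfloor nX_a\rfloor$ are of the above kind for
the circulation $\phi/n$, and $m_s(\lfloor nX\rfloor)/n\to m_s(X)$ as
$n\to\infty$. In particular, in the model of minimal spanning arborescences
studied by Ray and Sen \cite{RS} (a finite connected graph with independent
exponential costs of rate $1$ on both orientations of each edge), the
distribution of the minimum cost does not depend on the root.

\item \emph{The case $r=1$.} Since $J_A'(0)$ counts the Eulerian circuits up
to rotation, Theorem \ref{thm.best} for $r=1$ is the BEST theorem, and the
equality $N_1(s)=N_1(t)$ is its classical consequence \cite{AB}. For $r\geq2$,
Edmonds' theorem on disjoint arborescences \cite{Edm} shows that in a balanced
digraph the \emph{positivity} of $N_r(s)$ is independent of $s$. Theorem
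\ref{thm.pack} upgrades this to an equality of numbers.

\item \emph{Regular digraphs.} Panzer and Yeats \cite{PY} proved that a
derivative of the Martin polynomial of a regular undirected graph of even
degree counts the partitions into spanning trees of the graph with one vertex
deleted. In the introduction of \cite{PY} they ask whether, for a digraph with
all indegrees and outdegrees equal to $r$, the derivative at $2-r$ of the
directed Martin polynomial $\mathfrak m(x)=J_A(x-1)/(x-1)$ is related to
partitions into arborescences. It is. For $r\geq2$ we have
$\mathfrak m(2-r)=0$, as recalled in \cite{PY}, so Theorem \ref{thm.best}
gives
\[
\mathfrak m'(2-r)=(-1)^r\,(r-2)!\;N_r(s).
\]
Here $N_r(s)$ is the number of ordered partitions of the set of arcs with
source other than $s$ into $r$ arborescences rooted at $s$.
\end{enumerate}

\section{The proofs}\label{sec.proofs}

We first construct a one-parameter group of transformations of positive arc
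weights. Taking orders of magnitude will then give Theorem \ref{thm.chain},
and differentiating will give Theorem \ref{thm.pack}. The proof of Theorem
\ref{thm.best} is separate. We write $[\mathcal S]$ for $1$ if the statement
$\mathcal S$ is true and for $0$ otherwise.

\subsection{Rescaling the weights}

Let $K$ be an ordered field and let $c\in K_{>0}^A$. Put
\[
c_F=\prod_{a\in F}c_a,\qquad
\tau_R(c)=\sum_{F\text{ an $R$-forest}}c_F>0,\qquad \tau_v=\tau_{\{v\}}.
\]
The \emph{Laplacian} $L_c$ is the $V\times V$ matrix acting on functions
$f:V\to K$ by
\[
(L_cf)(u)=\sum_{a:u\to v}c_a\bigl(f(u)-f(v)\bigr),
\]
where the sum runs over the arcs with source $u$. We use the matrix-tree
theorem in the following form \cite{Chaiken}: \emph{deleting the rows and
columns of $L_c$ indexed by $R$ leaves a matrix of determinant $\tau_R(c)$.}

Fix two vertices $s\neq t$. Let $I=V\setminus\{s,t\}$ and
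$\sigma=\tau_{\{s,t\}}(c)$. An $\{s,t\}$-forest $F$ splits $V$ into two
\emph{basins}: the set $S(F)$ of vertices led to $s$ and the set $T(F)$ of
vertices led to $t$. With sums over all $\{s,t\}$-forests, define
\[
p(v)=\frac1\sigma\sum_F[v\in S(F)]\,c_F,\qquad
q(v)=\frac1\sigma\sum_F[v\in T(F)]\,c_F .
\]
Then $p,q\geq0$ and $p+q=1$, with $p(s)=q(t)=1$. The next lemma is classical;
it identifies $p$ and $q$ as hitting probabilities.

\begin{lemma}\label{lem.harm}
\begin{enumerate}
\item[\textbf{(a)}] The functions $L_cp$ and $L_cq$ vanish on $I$.
\item[\textbf{(b)}] If $L_cf$ vanishes on $I$, then $f=f(s)\,p+f(t)\,q$.
\item[\textbf{(c)}] We have
$\displaystyle\sum_{a:s\to v}c_a\,q(v)=\frac{\tau_t(c)}{\sigma}$ and
$\displaystyle\sum_{a:t\to v}c_a\,p(v)=\frac{\tau_s(c)}{\sigma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(a)} Since $L_cq=-L_cp$, it suffices to treat $p$. For $u\in I$,
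\[
\sigma\,(L_cp)(u)=\sum_F\ \sum_{a:u\to v}
c_F\,c_a\bigl([u\in S(F)]-[v\in S(F)]\bigr).
\]
A pair $(F,a)$ contributes only if $u$ and $v$ lie in different basins. For
such a pair, let $b:u\to v'$ be the arc of $F$ with source $u$, and let
$F'=(F\setminus\{b\})\cup\{a\}$. The path that $F$ traces from $v$ avoids $u$,
since it stays in the other basin. The path that $F$ traces from $v'$ avoids
$u$, since $F$ has no cycle. Hence $F'$ is an $\{s,t\}$-forest in which $v$
and $v'$ have kept their basins, while $u$ has moved to the basin of $v$. So
$(F,a)\mapsto(F',b)$ is an involution that negates the contribution, and the
sum is $0$.

\textbf{(b)} The function $f-f(s)p-f(t)q$ vanishes at $s$ and $t$. By
\textbf{(a)}, its restriction to $I$ lies in the kernel of the $I\times I$
submatrix of $L_c$. This submatrix has determinant $\sigma\neq0$.

\textbf{(c)} The $t$-arborescences are exactly the sets $F\cup\{a\}$, where
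$F$ is an $\{s,t\}$-forest and $a:s\to v$ is an arc with $v\in T(F)$. Each of
them arises once. This proves the first formula, and the second is symmetric
to it.
\end{proof}

For $\lambda\in K_{>0}$, the function $h=p+\lambda q$ is positive. We define
new weights $c^{[\lambda]}\in K_{>0}^A$ by
\[
c^{[\lambda]}_a=c_a\,\frac{h(v)}{h(u)}\qquad\text{for each arc }a:u\to v.
\]

\begin{lemma}\label{lem.flow}
Let $\lambda,\kappa\in K_{>0}$.
\begin{enumerate}
\item[\textbf{(a)}] For each cycle $C$, we have $c^{[\lambda]}_C=c_C$.
\item[\textbf{(b)}] For each $R\supseteq\{s,t\}$, we have
$\tau_R(c^{[\lambda]})=\tau_R(c)$.
\item[\textbf{(c)}] We have $\tau_t(c^{[\lambda]})=\lambda\,\tau_t(c)$ and
$\tau_s(c^{[\lambda]})=\lambda^{-1}\tau_s(c)$.
\item[\textbf{(d)}] We have $c^{[1]}=c$ and
$(c^{[\lambda]})^{[\kappa]}=c^{[\lambda\kappa]}$.
\item[\textbf{(e)}] We have
$\displaystyle\sum_{a\in A}c^{[\lambda]}_a=\sum_{a\in A}c_a
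+(\lambda-1)\frac{\tau_t(c)}{\sigma}+(\lambda^{-1}-1)\frac{\tau_s(c)}{\sigma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $c'=c^{[\lambda]}$. In part \textbf{(a)}, the factors $h(v)/h(u)$
telescope.

For any $f:V\to K$ and $u\in V$, we have
\[
h(u)\,(L_{c'}f)(u)=\sum_{a:u\to v}c_a\,h(v)\bigl(f(u)-f(v)\bigr)
=\bigl(L_c(hf)\bigr)(u)-f(u)\,(L_ch)(u).
\]
For $u\in I$, the last term vanishes by Lemma \ref{lem.harm} \textbf{(a)}. So
if $H$ is the diagonal matrix with entries $h(u)$, then
\begin{equation}\label{eq.conj}
L_{c'}\text{ and }H^{-1}L_cH\text{ agree in all rows indexed by }I.
\end{equation}
Conjugation by a diagonal matrix preserves principal minors. Hence
\eqref{eq.conj} and the matrix-tree theorem give \textbf{(b)}. In particular,
$\sigma$ is the same for $c$ and $c'$.

Let $p',q'$ be the functions $p,q$ for the weights $c'$. By \eqref{eq.conj},
both $L_{c'}(p/h)$ and $L_{c'}(\lambda q/h)$ vanish on $I$. Since $h(s)=1$ and
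$h(t)=\lambda$, Lemma \ref{lem.harm} \textbf{(b)} yields
\[
p'=p/h\qquad\text{and}\qquad q'=\lambda q/h .
\]
Now Lemma \ref{lem.harm} \textbf{(c)} gives
\begin{align*}
\frac{\tau_t(c')}{\sigma}&=\sum_{a:s\to v}c_a\,h(v)\cdot
\frac{\lambda q(v)}{h(v)}=\lambda\,\frac{\tau_t(c)}{\sigma},\\
\frac{\tau_s(c')}{\sigma}&=\sum_{a:t\to v}c_a\,\frac{h(v)}{\lambda}\cdot
\frac{p(v)}{h(v)}=\lambda^{-1}\,\frac{\tau_s(c)}{\sigma},
\end{align*}
which is \textbf{(c)}. Part \textbf{(d)} follows from $p+q=1$ and
$h\cdot(p'+\kappa q')=p+\lambda\kappa q$.

Finally, grouping the arcs by their sources and using $h=1+(\lambda-1)q$, we
find
\[
\sum_{a\in A}(c'_a-c_a)=-\sum_{u\in V}\frac{(L_ch)(u)}{h(u)}
=-(\lambda-1)\left((L_cq)(s)+\frac{(L_cq)(t)}{\lambda}\right).
\]
By Lemma \ref{lem.harm} \textbf{(c)}, we have $(L_cq)(s)=-\tau_t(c)/\sigma$
and $(L_cq)(t)=\tau_s(c)/\sigma$. This proves \textbf{(e)}.
\end{proof}

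\subsection{The chains}

We now allow negative costs, defining $m_R(w)$ for $w\in\Z^A$ by the same
formula as before. For $w\in\Z^A$ and $j\in\Z$, put
\[
\eta_j(v)=\min_F\bigl(w(F)+j\,[v\in T(F)]\bigr)-m_{\{s,t\}}(w),
\]
where $F$ runs over the $\{s,t\}$-forests. Define $w^{[j]}\in\Z^A$ by
\[
w^{[j]}_a=w_a+\eta_j(v)-\eta_j(u)\qquad\text{for each arc }a:u\to v.
\]

\begin{lemma}\label{lem.trop}
Let $w\in\Z^A$ and $j,k\in\Z$, and put $\mu=m_{\{s,t\}}(w)$.
\begin{enumerate}
\item[\textbf{(a)}] We have $w^{[0]}=w$ and $(w^{[j]})^{[k]}=w^{[j+k]}$.
\item[\textbf{(b)}] Passing from $w$ to $w^{[j]}$ preserves the cost of each
cycle and each $m_R$ with $R\supseteq\{s,t\}$. It adds $j$ to $m_t$ and
subtracts $j$ from $m_s$.
\item[\textbf{(c)}] If $w\in\N^A$, then $w^{[j]}\in\N^A$ holds if and only if
$\mu-m_t(w)\leq j\leq m_s(w)-\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=\mathbb Q(\varepsilon)$, where a rational function counts as positive
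if it is positive for all small real $\varepsilon>0$. For $f\in K_{>0}$, let
$\nu(f)\in\Z$ be its order of vanishing at $\varepsilon=0$. For
$f,g\in K_{>0}$ we have
\[
\nu(fg)=\nu(f)+\nu(g),\qquad \nu(f+g)=\min(\nu(f),\nu(g)),
\]
and consequently $f\leq g$ implies $\nu(f)\geq\nu(g)$.

Call $c\in K_{>0}^A$ a \emph{lift} of $w$ if $\nu(c_a)=w_a$ for all $a$. For
example, $c_a=\varepsilon^{w_a}$ is a lift. For every lift $c$, we have
$\nu(\tau_R(c))=m_R(w)$. With $\lambda=\varepsilon^j$, we also have
\[
h(v)=\frac1\sigma\sum_F\lambda^{[v\in T(F)]}c_F,
\qquad\text{so that}\qquad\nu(h(v))=\eta_j(v).
\]
Thus $c^{[\lambda]}$ is a lift of $w^{[j]}$, whichever lift $c$ we started
with. Parts \textbf{(a)} and \textbf{(b)} now follow by applying $\nu$ to
Lemma \ref{lem.flow} \textbf{(a)}--\textbf{(d)}.

It remains to prove \textbf{(c)}. Suppose that $w^{[j]}\in\N^A$. Every
$s$-arborescence and every $t$-arborescence contains an $\{s,t\}$-forest. As
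the costs are nonnegative, both $m_s(w^{[j]})$ and $m_t(w^{[j]})$ are at least
$m_{\{s,t\}}(w^{[j]})$. By \textbf{(b)}, this says that $m_s(w)-j\geq\mu$ and
$m_t(w)+j\geq\mu$.

Conversely, suppose that these two inequalities hold and that $w\in\N^A$. For
each arc $b$, Lemma \ref{lem.flow} \textbf{(e)} gives
\[
0<c^{[\lambda]}_b\leq\sum_{a\in A}c_a+\lambda\,\frac{\tau_t(c)}{\sigma}
+\lambda^{-1}\frac{\tau_s(c)}{\sigma}.
\]
Applying $\nu$, we obtain
\[
w^{[j]}_b\geq\min\Bigl(\min_{a\in A}w_a,\ \ m_t(w)+j-\mu,\ \
m_s(w)-j-\mu\Bigr)\geq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.chain}]
By Lemma \ref{lem.trop} \textbf{(a)}, the maps $w\mapsto w^{[j]}$ form an
action of $\Z$ on $\Z^A$. It is free, because $m_t$ is shifted by $j$. We take
as chains the nonempty intersections of its orbits with $\N^A$.

Let $w\in\N^A$, and put $\mu=m_{\{s,t\}}(w)$ and $\ell=m_s(w)+m_t(w)-2\mu$. By
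Lemma \ref{lem.trop} \textbf{(c)}, the chain containing $w$ consists of the
cost functions
\[
w^i=w^{[\,\mu-m_t(w)+i\,]}\qquad\text{for }0\leq i\leq\ell .
\]
Properties \textbf{(a)}, \textbf{(b)} and \textbf{(c)} of the theorem follow
from Lemma \ref{lem.trop} \textbf{(b)}.

For \textbf{(d)}, note that $w^{i+1}=(w^i)^{[1]}$, and compute $\eta_1$ for
$w^i$. If some cheapest $\{s,t\}$-forest leads $v$ to $s$, then
$\eta_1(v)=0$. Otherwise $\eta_1(v)=1$, because the cheapest forests
contribute $\mu+1$ to the minimum and all others contribute at least $\mu+1$.
So $\eta_1$ is the indicator function of $V\setminus P$, as required.
\end{proof}

\subsection{The packings}

In this subsection the $c_a$ are indeterminates, so that $\sigma$ and the
$\tau_R$ lie in the polynomial ring $\Z[c_a\mid a\in A]$. For an arc
$a:u\to v$, define the polynomial
\[
\Delta_a=\sigma\cdot\bigl(q(v)-q(u)\bigr)
=\sum_F\bigl([v\in T(F)]-[u\in T(F)]\bigr)\,c_F .
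\]
Let $\theta_a=c_a\,\partial/\partial c_a$, and consider the derivation
$X=\sum_{a\in A}\Delta_a\theta_a$.

\begin{lemma}\label{lem.der}
We have $X\tau_t=\sigma\tau_t$, $\ X\tau_s=-\sigma\tau_s$, $\ X\sigma=0$ and
$\ \sum_{a\in A}c_a\Delta_a=\tau_t-\tau_s$.
\end{lemma}

\begin{proof}
It suffices to check these polynomial identities at all $c\in\R_{>0}^A$. Since
$h=1+(\lambda-1)q$, the derivative of $c^{[\lambda]}_a$ at $\lambda=1$ is
$c_a\Delta_a/\sigma$. By the chain rule, the derivative of
$g(c^{[\lambda]})$ at $\lambda=1$ is $(Xg)/\sigma$ for each polynomial $g$.
Now differentiate parts \textbf{(b)}, \textbf{(c)} and \textbf{(e)} of Lemma
\ref{lem.flow} at $\lambda=1$.
\end{proof}

For a polynomial $g$, let $\langle g\rangle$ be the sum of the coefficients of
all squarefree monomials in $g$. Then
$N_{i,j,l}=\langle\tau_s^i\tau_t^j\sigma^l\rangle$. The following lemma is
where balancedness enters.

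\begin{lemma}\label{lem.parts}
If $D$ is balanced, then every polynomial $g$ satisfies
$\langle(\tau_s-\tau_t)g\rangle=\langle Xg\rangle$.
\end{lemma}

\begin{proof}
For each arc $a$ and each polynomial $f$, we have
\begin{equation}\label{eq.parts}
\langle c_af\rangle=\langle f\rangle-\langle\theta_af\rangle .
\end{equation}
Indeed, let $f$ be a monomial. Then \eqref{eq.parts} reads $0=0-0$ if $f$ is
not squarefree, $0=1-1$ if $f$ is squarefree and contains $c_a$, and $1=1-0$
otherwise.

Next, $\theta_a\Delta_a=0$, since the two ends of $a$ lie in the same basin of
any forest that contains $a$. Furthermore,
\[
\sum_{a\in A}\Delta_a=\sum_{v\in V}\sigma q(v)\,(\deg^-v-\deg^+v)=0 .
\]
Applying \eqref{eq.parts} to $f=\Delta_ag$ and summing over $a$, we therefore
get
\[
\Bigl\langle g\sum_ac_a\Delta_a\Bigr\rangle
=\Bigl\langle g\sum_a\Delta_a\Bigr\rangle
-\Bigl\langle\sum_a\Delta_a\,\theta_ag\Bigr\rangle=-\langle Xg\rangle .
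\]
By Lemma \ref{lem.der}, the left side is $\langle(\tau_t-\tau_s)g\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.pack}]
For $g=\tau_s^i\tau_t^j\sigma^l$, Lemma \ref{lem.der} gives
$Xg=(j-i)\sigma g$. So Lemma \ref{lem.parts} becomes \eqref{eq.rec}.

We prove $N_{i,j,l}=N_{j,i,l}$ for all $l$ by induction on $r=i+j$. The case
$r=0$ is trivial. Let $r\geq1$, fix $l$, and put
$d_i=N_{i,r-i,l}-N_{r-i,i,l}$. Whenever $i+j=r-1$, two applications of
\eqref{eq.rec} and the induction hypothesis give
\[
d_{i+1}-d_i=(j-i)\,N_{i,j,l+1}+(i-j)\,N_{j,i,l+1}=0 .
\]
Thus $d_0=d_1=\cdots=d_r$. Since $d_r=-d_0$, all $d_i$ vanish.

In particular, $N_r(s)=N_{r,0,0}=N_{0,r,0}=N_r(t)$. Unimodality holds because
the right side of \eqref{eq.rec} is nonnegative for $i\leq j$ and nonpositive
for $i\geq j$.
\end{proof}

\subsection{The circuit partition polynomial}

We shall use the BEST theorem \cite{AB}: \emph{if the digraph with vertex set
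$V$ and arc set $B$ is balanced and has positive outdegrees $\deg^+_Bv$, then
$J_B'(0)$ equals $\prod_{v}(\deg_B^+v-1)!$ times the number of
$s$-arborescences contained in $B$.} (If this digraph is disconnected, both
sides are $0$.)

Call a set of arcs \emph{linear} if it is a union of vertex-disjoint cycles;
the empty set is linear. The two facts in the next lemma are known (see, e.g.,
\cite{EM}).

\begin{lemma}\label{lem.J}
\begin{enumerate}
\item[\textbf{(a)}] We have
$J_A(x_0+\cdots+x_{r-1})=\sum J_{C_0}(x_0)\cdots J_{C_{r-1}}(x_{r-1})$, summed
over all ways to write $A$ as a disjoint union of possibly empty sets
$C_0,\ldots,C_{r-1}$.
\item[\textbf{(b)}] We have $J_C(-1)=(-1)^{|\Cycs C|}$ if $C$ is linear, and
$J_C(-1)=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(a)} Both sides enumerate the transition systems of $A$ whose orbits
are coloured with the colours $0,\ldots,r-1$, an orbit of colour $i$ having
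weight $x_i$.

\textbf{(b)} If two distinct arcs $a,b\in C$ have the same target, then
$\pi\mapsto\pi\circ(a\ b)$ is an involution on the transition systems that
changes the parity of $o(\pi)$. If there are no such arcs, then $C$ has a
transition system only if it is linear, and in that case it has exactly one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.best}]
Write $d_v=\deg^+v$ and $\ff{n}{j}=n(n-1)\cdots(n-j+1)$. In Lemma \ref{lem.J}
\textbf{(a)}, put $x_1=\cdots=x_{r-1}=-1$ and differentiate at $x_0=0$. Only
the terms with $C_1,\ldots,C_{r-1}$ linear survive. For such a term, let $k_v$
be the number of these $r-1$ sets that pass through $v$. The remaining set
$C_0$ is balanced, with outdegrees $d_v-k_v\geq1$. So the BEST theorem gives
\begin{equation}\label{eq.J1}
J_A'(1-r)=\sum_{(F_0,C_1,\ldots,C_{r-1})}\ \prod_{i=1}^{r-1}(-1)^{|\Cycs C_i|}
\ \prod_{v\in V}(d_v-k_v-1)!\,,
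\end{equation}
where $F_0$ is an $s$-arborescence, the $C_i$ are linear, and these $r$ sets
are pairwise disjoint. We have
\[
(d_v-k_v-1)!=(d_v-r)!\cdot\ff{(d_v-k_v-1)}{r-1-k_v},
\]
and we now interpret the last factor. Fix a term of \eqref{eq.J1}. Call an
index $i\in\{1,\ldots,r-1\}$ \emph{absent at $v$} if $C_i$ does not pass
through $v$. There are $r-1-k_v$ such indices.

If $v\neq s$, then $d_v-k_v-1$ arcs with source $v$ are unused by
$F_0,C_1,\ldots,C_{r-1}$. So the factor counts the ways to assign distinct
unused arcs with source $v$ to the indices absent at $v$.

If $v=s$, then $n=d_s-k_s$ arcs with source $s$ are unused, and $j=r-1-k_s$
indices are absent. The Vandermonde identity gives
\[
\ff{(n-1)}{j}=\sum_{e=0}^j\binom je(-1)^e\,e!\;\ff{n}{j-e}.
\]
So the factor is a weighted count of the ways to assign distinct unused arcs
with source $s$ to \emph{some} of the indices absent at $s$. The weight is
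$(-1)^ee!$ if $e$ of these indices receive no arc.

Let $F_i$ consist of $C_i$ and all arcs assigned to $i$. Then
$F_0,F_1,\ldots,F_{r-1}$ are pairwise disjoint. Each $F_i$ with $i\geq1$ has
exactly one arc with source $v$ for each $v\neq s$, and at most one arc with
source $s$. Conversely, given such sets, we may choose each $C_i$ to be any
linear subset of $F_i$, and this choice determines the assignments. Hence
\eqref{eq.J1} becomes
\[
\frac{J_A'(1-r)}{\prod_v(d_v-r)!}
=\sum_{(F_0,\ldots,F_{r-1})}(-1)^e\,e!\ \prod_{i=1}^{r-1}\
\sum_{\substack{C_i\subseteq F_i\\ C_i\text{ linear}}}(-1)^{|\Cycs C_i|},
\]
where $e$ is the number of $i\geq1$ for which $F_i$ has no arc with source
$s$.

The cycles of $F_i$ are vertex-disjoint, so the innermost sum is $1$ if $F_i$
has no cycle and $0$ otherwise. If $F_i$ has no cycle, then some vertex is the
source of no arc of $F_i$. This vertex must be $s$, and $F_i$ is then an
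$s$-arborescence. The surviving terms are therefore indexed by the $r$-tuples
of pairwise disjoint $s$-arborescences, and each has $e=r-1$. Their sum is
$(-1)^{r-1}(r-1)!\,N_r(s)$.
\end{proof}

\section{Further remarks}

\textbf{\quad1.} The direction of the arborescences does not matter either.
Let $\overleftarrow m_R$ be the function $m_R$ for the digraph obtained from
$D$ by reversing all arcs.

\begin{proposition}\label{prop.rev}
For $w\in\N^A$ and each arc $a:u\to v$, put $w^*_a=w_a+m_u(w)-m_v(w)$. Then
$w\mapsto w^*$ is a permutation of $\N^A$ that preserves the cost of each
cycle and satisfies $\overleftarrow m_R(w^*)=m_R(w)$ for all nonempty
$R\subseteq V$.
\end{proposition}

\begin{proof}
The cycle costs are preserved by telescoping. Let $c$ be a lift of $w$, as in
the proof of Lemma \ref{lem.trop}. Then $c^*_a=c_a\tau_u(c)/\tau_v(c)$ is a
lift of $w^*$. The rows of $L_c$ sum to $0$, so all cofactors in row $u$ equal
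$\tau_u(c)$. Expanding $\det L_c=0$ along column $v$ gives the Markov chain
tree theorem
\begin{equation}\label{eq.mctt}
\sum_{u\in V}\tau_u(c)\,(L_c)_{uv}=0 .
\end{equation}
It says that the total $c^*$-weight entering $v$ equals the total $c$-weight
leaving $v$. Hence $\sum_ac^*_a=\sum_ac_a$, and therefore $w^*\in\N^A$.

It also follows that the Laplacian of the reversed digraph with weights $c^*$
is $M^{-1}L_c^{\mathsf T}M$, where $M$ is the diagonal matrix with entries
$\tau_u(c)$. This matrix has the same principal minors as $L_c$, which gives
$\overleftarrow m_R(w^*)=m_R(w)$. By the case $|R|=1$, the same construction
for the reversed digraph sends $w^*$ back to $w$. By symmetry, it is a
two-sided inverse.
\end{proof}

So the numbers in Theorems \ref{thm.GL}, \ref{thm.cost} and \ref{thm.profile}
are unchanged when all arcs are reversed. For the greedoid polynomial this was
shown in \cite{Tot}. The same holds for $N_r(s)$ in a balanced digraph, by
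Theorem \ref{thm.best}, since reversal replaces each transition system by its
inverse.

\bigskip

\textbf{2.} The hypotheses cannot be relaxed in the most obvious ways. First,
if the conclusion of Theorem \ref{thm.cost} holds for a strongly connected
digraph $D$, then $D$ is balanced. Indeed, by \eqref{eq.gf}, the number
$\gamma_{|V|-1,\varnothing}(s)=N_1(s)$ of $s$-arborescences is then
independent of $s$, and \eqref{eq.mctt} with all $c_a=1$ yields
$\deg^+v=\deg^-v$. The same argument applies to Theorem \ref{thm.pack}.

Second, the costs cannot be restricted to $0$ and $1$. In Example
\ref{exa.main}, consider the eight such cost functions with $w(A)=7$. Five of
them have $m_1(w)=1$, but six have $m_3(w)=1$.

Third, Theorem \ref{thm.pack} must count tuples and not their unions. In the
same example, three sets of arcs are unions of two disjoint
$1$-arborescences, but four are unions of two disjoint $3$-arborescences.

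\bigskip

\textbf{3.} The tools of Section \ref{sec.proofs} have precedents. Over $\R$,
the map $c\mapsto c^{[\lambda]}$ is a Doob $h$-transform, and $c\mapsto c^*$
is the time reversal of a Markov chain. Sabot \cite{Sabot} applied time
reversal to Dirichlet-distributed weights, and Proposition \ref{prop.rev} is
an integer counterpart of his lemma. Perrel and Sabot \cite{PS} have an
identity for Gamma-distributed weights on a finite digraph which, as we recall
it, is closely related to Lemma \ref{lem.flow}. We do not use it, and we claim
no priority for that lemma over $\R$. The rules in Lemma \ref{lem.flow}
\textbf{(c)}--\textbf{(e)} have the shape of the axioms for the decorated
geometric crystals of Berenstein and Kazhdan \cite{BK}. The passage from such
rules to finite chains by taking valuations is their idea.

\bigskip

\textbf{4.} We leave two questions open.
\begin{enumerate}
\item[\textbf{(a)}] Is there a direct bijection between the $r$-tuples of
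disjoint $s$-arborescences and those of disjoint $t$-arborescences? Both of
our proofs of $N_r(s)=N_r(t)$ involve cancellation.
\item[\textbf{(b)}] Theorem \ref{thm.GL} and Theorem \ref{thm.pack} extend the
equality $N_1(s)=N_1(t)$ in different directions. Is there a single
enumerative statement, with both parameters $k$ and $r$, that contains the two?
\end{enumerate}

\end{document}
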